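\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{keylemma*}{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\idom}{\operatorname{idom}}
\newcommand{\ipdom}{\operatorname{ipdom}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\dn}{\operatorname{down}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\nx}[2]{#1\langle #2\rangle}

\title{An $O(mn\log n)$-Time Algorithm for the Next-to-Shortest Path Problem on Positively Weighted Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{next-to-shortest} $s\to t$ path is a simple path of minimum length among those strictly longer than the distance from $s$ to $t$. Whether one can be found in polynomial time in a positively weighted directed graph was open for almost thirty years. Chen, Wein, and Zhang gave an $O(n^4m^3\log n)$-time algorithm and asked for a much faster one, and Li then obtained $O(n^3(m+n\log n))$. We give a deterministic $O(mn\log n)$-time algorithm. Up to a logarithmic factor, this is the running time of Yen's classical algorithm for the special case in which the shortest path is unique. On sparse graphs it lowers the exponent of $n$ from $4$ to $2$, and it also improves the $O(n^3)$ bound for planar digraphs.
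\end{abstract}

\section{Introduction}

In the \emph{next-to-shortest path} problem, the input is a directed graph with $n$ vertices, $m$ edges of positive weight, and terminals $s,t$. The task is to find a simple $s\to t$ path of minimum length among those that are not shortest. The problem originates in work of Lalgudi, Papaefthymiou, and Potkonjak~\cite{LPP96}, and it is NP-hard if zero weights are permitted~\cite{LP97}.

On undirected graphs, the first polynomial-time algorithm took $O(n^3m)$ time~\cite{KN04}. A sequence of improvements brought this down to $O(m+n\log n)$~\cite{Wu13}, the time for one shortest path computation. Progress on directed graphs was much slower. Wu and Wang~\cite{WW15} solved the planar case in $O(n^3)$ time. For general digraphs, even deciding whether a not-shortest path exists was open until Chen, Wein, and Zhang~\cite{CWZ25} solved the full problem in $O(n^4m^3\log n)$ time. They asked whether a much faster algorithm exists. Li~\cite{Li26} improved the bound to $O(n^3(m+n\log n))$.

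There is a natural benchmark for this question. If the shortest $s\to t$ path is unique, then a next-to-shortest path is just a \emph{second shortest simple path}. Yen's algorithm~\cite{Yen71} finds one with $n$ runs of Dijkstra's algorithm, deleting each edge of the shortest path in turn. The additional difficulty of the general problem comes entirely from ties, since there may be exponentially many shortest paths.

\begin{center}
\emph{Do $O(n)$ shortest path computations still suffice in the presence of ties?}
\end{center}

\subsection{Our Contribution}

We show that they do.

\begin{theorem}\label{thm:main}
Given a directed graph $G=(V,E,w)$ with $w:E\to\mathbb{R}_{>0}$ and vertices $s,t\in V$, a deterministic algorithm finds a next-to-shortest $s\to t$ path, or reports that none exists, in $O(mn\log n)$ time.
\end{theorem}

\begin{center}
\begin{tabular}{llll}
\hline
Reference & Graphs & Time & Time if $m=O(n)$\\
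\hline
\cite{WW15} & planar & $O(n^3)$ & $O(n^3)$\\
\cite{CWZ25} & general & $O(n^4m^3\log n)$ & $O(n^7\log n)$\\
\cite{Li26} & general & $O(n^3(m+n\log n))$ & $O(n^4\log n)$\\
Theorem~\ref{thm:main} & general & $O(mn\log n)$ & $O(n^2\log n)$\\
\hline
\end{tabular}
\end{center}

The algorithm only adds, subtracts, and compares weights. The proof uses only that every cycle has positive length. The theorem therefore extends to arbitrary real weights with this property, with the initial distances computed by Bellman--Ford.

Any faster algorithm would also be a faster algorithm for the second shortest simple path. It would thus give one for minimum weight cycle, which reduces to that problem~\cite{AR15}. In particular, time $O(n^{2-\varepsilon})$ on sparse graphs would yield the same bound for minimum weight cycle in sparse weighted digraphs. We do not claim a lower bound. For dense graphs with integer weights, the truly subcubic all-pairs shortest paths algorithm of Alman and Vassilevska Williams~\cite{AV26} suggests that algebraic methods may do better.

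\subsection{Related Work}

\paragraph{Structure of optimal solutions.}
We split an optimal path into a shortest prefix, a middle segment, and a shortest suffix, as in~\cite{WW15,CWZ25}. As in~\cite{CWZ25}, we reach contradictions by stitching together a shorter solution. Our Lemma~\ref{lem:trap} is the barrier property of Li~\cite{Li26}, which is related to the up-vertex lemma of~\cite{CWZ25}. Our Lemma~\ref{lem:barrier} extends a construction from the proof of Li's uncrossing lemma. We include proofs of both.

\paragraph{Disjoint paths in DAGs.}
Two disjoint paths in a DAG can be found in $O(mn)$ time by moving two tokens~\cite{FHW80}, and in linear time by an algorithm of Tholey~\cite{Tho12}. See~\cite{AVW24,CQW26} for algebraic approaches. We need to answer $n^2$ such queries, each with a side constraint, so even linear time per query is too slow. The vertex orders we use for this purpose are variants of directed $s$-$t$ numberings~\cite{CR94} and low-high orders~\cite{GT16}.

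\paragraph{Detours.}
In unweighted graphs, the existence of a not-shortest path is the case $k=1$ of the longest detour problem~\cite{BCDF19,FGL23,HMPS23}. To our knowledge, Theorem~\ref{thm:main} gives the first bound below $n^3m$ for general digraphs even for this decision problem.

\subsection{Organization}
Section~\ref{sec:overview} is an overview, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:reduction} restates the problem on the DAG of shortest paths. Section~\ref{sec:heights} introduces heights and the linkage table. Section~\ref{sec:algorithm} gives the algorithm and derives Theorem~\ref{thm:main} from the Key Lemma (Lemma~\ref{lem:key}), which is proved in Section~\ref{sec:key}.

\section{Technical Overview}\label{sec:overview}

Let $D$ be the DAG of shortest $s\to t$ paths. An optimal solution follows $D$ from $s$ to a vertex $A$, takes a middle segment $Q$ to a vertex $B$, and follows $D$ from $B$ to $t$. We call the first and last parts the \emph{rails}. The algorithms of~\cite{CWZ25,Li26} first guess enough vertices to fix one or both rails, and then search for $Q$. We search for $Q$ first, and find the rails only at the very end.

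This requires a constant-time certificate that a candidate middle segment has rails. For each vertex $a$ we give every vertex of $D$ a \emph{height}, with $a$ at the top and $t$ at the bottom. From any vertex of intermediate height one can climb to $a$ or descend to $t$. For every $b$ we then compute a height $\lambda_a(b)$ such that rails for $(a,b)$ exist with the second rail below $\lambda_a(b)$. A segment from $a$ to $b$ whose interior never goes below $\lambda_a(b)$ therefore yields a solution. The whole table takes $O(mn\log n)$ time, and the optimal segment always passes this test.

The remaining difficulty is that $Q$ need not be a shortest $A\to B$ path. In Dijkstra's algorithm, a cheaper segment that cuts through both rails may claim the vertices of $Q$ first. We call such a segment a \emph{rival}. Restricting the search to vertices above a suitable height removes all rivals. However, trying every pair of a source and a height would take $n^2$ searches.

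\begin{keylemma*}[Informal]
There is a list of at most $6n$ multi-source searches, depending only on $D$, such that one of them contains $Q$ and has no rival.
\end{keylemma*}

In the proof, we locate a vertex $z$ on the first rail such that the interior of $Q$ stays at or above $z$ and the second rail stays below it. We then follow the descending path from $z$. If this path joins the second rail while $A$ is still reachable, then a single vertex determines the junction up to three choices, and all sources can share one search. Otherwise, either the right restriction can be read off from $A$ alone, or there are two disjoint paths that turn every rival into a better solution.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The shortest path DAG.}
We assume that $s\ne t$ and that every vertex is reachable from $s$, so $m\ge n-1$. Let $D$ be the union of all shortest $s\to t$ paths. It is acyclic, and each of its vertices lies on an $s\to t$ path in $D$. Unless $G$ is mentioned, the words \emph{vertex}, \emph{edge}, \emph{path}, and \emph{reach} refer to $D$. Every vertex reaches itself, and \emph{disjoint} means vertex-disjoint.

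We write $P[u,v]$ for a subpath, with a round bracket to exclude an end, and $\circ$ for concatenation. The symbol $(u\to v)$ denotes an arbitrary path from $u$ to $v$. Since $D$ is acyclic, a concatenation of paths is a path.

\paragraph{Dominators.}
A vertex $c$ \emph{dominates} $v$ if every $s\to v$ path contains $c$. It \emph{postdominates} $v$ if every $v\to t$ path contains $c$. Let $\Dom(c)$ and $\Post(c)$ be the sets of vertices dominated and postdominated by $c$; both contain $c$. These sets are the subtrees of the dominator and postdominator trees, which can be computed in $O(m\log n)$ time~\cite{LT79}. The parents of $v$ in these trees are $\idom(v)$ and $\ipdom(v)$.

A path can enter $\Dom(c)$ only at $c$. A path starting in $\Post(c)$ stays there until it reaches $c$. An \emph{exit} of $c$ is a vertex outside $\Dom(c)$ with an in-neighbor in $\Dom(c)$.

\paragraph{Positions.}
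Number the vertices by a preorder of the dominator tree that visits siblings in topological order. For every edge $(u,v)$, the vertex $u$ is either $\idom(v)$ or lies in the subtree of a sibling of $v$ that reaches $v$. So the numbering is a topological order in which each $\Dom(c)$ is an interval starting at $c$.

We identify vertices with their numbers, and say that $u$ is \emph{left} of $v$ if $u<v$. An edge $(u,v)$ \emph{passes over} $c$ if $u<c<v$. In that case $v$ is right of all of $\Dom(c)$. For a path $P$, let $\nx{P}{i}$ be its first vertex right of $i$.

\section{Reduction to a DAG with Jumps}\label{sec:reduction}

Give each edge $(u,v)$ of $G$ the \emph{cost} $w(u,v)+d_G(s,u)-d_G(s,v)\ge0$. Edges of $D$ cost zero, and the cost of an $s\to t$ walk is its length minus $d_G(s,t)$.

A \emph{jump} is a nonempty walk in $G$ between vertices of $D$ that uses no edge of $D$ and has no interior vertex in $D$. Every jump has positive cost, since otherwise it would lie on a shortest $s\to t$ walk, which is a path of $D$. A \emph{route} is a walk on the vertices of $D$ whose steps are edges of $D$ or jumps. The vertices inside a jump do not count as vertices of the route. A \emph{solution} is an $s\to t$ route that has no repeated vertex and at least one jump. Let $\OPT$ be the minimum cost of a solution.

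\begin{lemma}\label{lem:reduction}
Every not-shortest simple $s\to t$ path of $G$ is a solution. Conversely, every solution can be shortcut to a not-shortest simple $s\to t$ path of $G$ of no greater cost.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, view the solution as a walk in $G$ and delete closed subwalks. The vertices up to the start of the first jump occur only once. So the first edge of that jump survives, and it is not in $D$.
\end{proof}

Let $S$ be a path starting at $s$, and let $T$ be a disjoint path ending at $t$. A \emph{connector} for $(S,T)$ is a route from $S$ to $T$ with no interior vertex on $S\cup T$. It is \emph{proper} if it begins with a jump, or ends with a jump, or there is no path from its first to its last vertex that uses only its vertices.

\begin{lemma}\label{lem:splice}
A proper connector yields a solution of no greater cost.
\end{lemma}
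\begin{proof}
Delete closed subroutes from the connector. Its ends occur only once, so its first and last steps survive. In each of the three cases a jump remains. Now prepend a prefix of $S$ and append a suffix of $T$.
\end{proof}

We mostly use two special cases. A route that starts on $S$ and \emph{first arrives on $T$ by a jump} contains a proper connector. So does a route that ends on $T$ and \emph{last leaves $S$ by a jump}.

\section{Heights and the Linkage Table}\label{sec:heights}

\subsection{Heights}

Fix a vertex $a\ne t$.

\begin{definition}[Heights]
We assign heights $\eta=\eta_a$ in a totally ordered set. Give $t$ the lowest height and $a$ the highest. Process the other vertices from right to left. If all out-neighbors of $v$ have the same height, then $v$ receives that height. Otherwise $v$ is a \emph{fork}. It receives a new height, inserted immediately above that of its lowest out-neighbor.
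\end{definition}

A \emph{class} is the set of vertices of one height. Its rightmost vertex, which is $t$, $a$, or a fork, is its \emph{root}. Let $\up(v)$ be the path from $v$ that repeatedly moves to a highest out-neighbor, stopping at $a$. Let $\dn(v)$ be the path that repeatedly moves to a lowest out-neighbor. Ties are broken by a fixed rule, so two paths of the same kind coincide after they meet.

\begin{lemma}\label{lem:heights}
The following hold.
\begin{enumerate}[label=(H\arabic*),nosep]
\item The class of $t$ consists of the vertices that do not reach $a$. Any other class, with root $\rho$, equals $\Post(\rho)$. For every $c\le a$, the set $\Post(c)$ lies in one class.
\item If $v$ reaches $a$, then $\up(v)$ ends at $a$, and heights along it do not decrease. If $v\notin\Post(a)$, then $\dn(v)$ ends at $t$, and heights along it do not increase. Both paths change height strictly when they leave a fork.
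\item Suppose a path ends at a vertex lower than $x$, and all its other vertices are left of $x$. Then the whole path is lower than $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
A fork lies strictly between its lowest and highest out-neighbors, and a non-root has the same height as all its out-neighbors. This gives (H1) and (H2) by induction from right to left. For (H3), note that $x\le a$. Let $u<x$ have an out-neighbor lower than $x$. The height of $x$ already exists when $u$ is processed, so $u$ is placed below it. Apply this backwards along the path.
\end{proof}

We also use the \emph{upper heights} $\eta^+=\eta_a^+$. They are defined in the same way, except that a fork is inserted immediately below its highest out-neighbor. They have the same classes and satisfy (H1) and (H2), with paths $\up^+$ and $\dn^+$. They satisfy (H3) with ``higher'' in place of ``lower''. Both height functions can be computed in $O(m\log n)$ time with a balanced search tree, and then stored as integer ranks.

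\subsection{The Linkage Table}

\begin{lemma}\label{lem:table}
For each $a\ne t$, we can compute in $O(m\log n)$ time a value $\lambda_a(b)$ for every vertex $b$, either a height or $\infty$, with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\lambda_a(b)\ne\infty$, there are disjoint paths $s\to a$ and $b\to t$, the second of which is entirely lower than $\lambda_a(b)$.
\item Let $b<z$. Suppose $S$ is an $s\to z$ path with no vertex higher than $z$, and $T$ is a disjoint $b\to t$ path entirely lower than $z$. Then $\lambda_a(b)\le\eta(z)$.
\item $\lambda_a(b)\neq\infty$ if and only if there are disjoint paths $s\to a$ and $b\to t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\lambda_a(b)=\eta(a)$ for $b>a$, and $\lambda_a(b)=\infty$ for $b\in\Post(a)$. The lemma is clear for these vertices. For the others we set $\lambda_a(b)=\min\{\nu_1(b),\nu_2(b),\mu(b)\}$, with the following definitions.

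A \emph{switch} is a triple $(u,x,v)$ such that $(u,x)$ is an edge, $u<v$, and $\eta(u)<\eta(v)<\eta(x)$. Its \emph{value} is $\eta(x)$.
\begin{itemize}[nosep]
\item $\nu_1(b)$ is the least $\eta(x)>\eta(b)$ over edges $(u,x)$ passing over $b$.
\item $\nu_2(b)$ is the least value of a switch $(u,x,v)$ with $b<u$ and $v=\nx{\dn(b)}{u}$.
\item $\mu(b)$ is the minimum of (i) the values of switches $(u,x,v)$ such that $u\in\Dom(b)$ and $v$ has an in-neighbor left of $b$, and (ii) the values $\mu(c)$ over exits $c$ of $b$.
\end{itemize}
We say that $b\le u$ \emph{controls} the switch $(u,x,v)$ if there are two disjoint paths from $\{s,b\}$ to $\{u,v\}$, in either pairing, with no vertex other than $v$ right of $u$.

\medskip\noindent\emph{Claim 1. If $\mu(b)\ne\infty$, then $b$ controls a switch of value $\mu(b)$.}
In case (i), take a path $b\to u$ and a path that enters $v$ directly from the left of $b$. In case (ii), by induction $c$ controls a switch, through paths $P$ from $s$ and $P'$ from $c$. Let $M$ be a $b\to c$ path inside $\Dom(b)\cup\{c\}$. If $P$ avoids $\Dom(b)$, use $P$ and $M\circ P'$.

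Otherwise $b\in P$. Let $P_b$ be the suffix of $P$ from $b$. Let $N$ be an $s\to c$ path avoiding $\Dom(b)$. If $N$ avoids $P_b$, use $N\circ P'$ and $P_b$. If not, follow $N$ to its first vertex on $P_b$, which is right of $\Dom(b)$, and continue along $P_b$. The resulting path is disjoint from $M\circ P'$.

\medskip\noindent\emph{Claim 2. If $b$ controls $(u,x,v)$ and reaches $u$, then $\mu(b)\le\eta(x)$.}
Let $P$ and $P'$ be the controlling paths from $s$ and $b$. The path $P$ avoids the interval $\Dom(b)$. If $u\in\Dom(b)$, then $P$ ends at $v$ and enters it from the left of $b$, so (i) applies.

Otherwise, let $c$ be the first exit of $b$ on a $b\to u$ path. Follow that path from $c$ to its first vertex $g$ on $P\cup P'$, and continue along the path that was hit. If $g\in P'$, pair the result with $P$. If $g\in P$, pair it with $(s\to b)\circ P'$. So $c$ controls the switch, and induction gives $\mu(b)\le\mu(c)\le\eta(x)$.

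\medskip\noindent\emph{Proof of (a).}
Suppose the minimum is $\nu_1(b)$ or $\nu_2(b)$, attained by the edge $(u,x)$. Then $b$ does not reach $u$. This is clear for $\nu_1$. For $\nu_2$, a $b\to u$ path would make $b$ lower than $v$ by (H3), although $v\in\dn(b)$. Moreover $\dn(b)$ is lower than $x$, by (H2) for $\nu_1$ and by (H3) for $\nu_2$. So $(s\to u)\circ(u,x)\circ\up(x)$ and $\dn(b)$ are as required.

Suppose instead that $b$ controls a switch $(u,x,v)$ of value $\lambda_a(b)$. If the path from $s$ ends at $u$, extend it by $(u,x)\circ\up(x)$, and extend the other path by $\dn(v)$. If it ends at $v$, extend it by $\up(v)$, and extend the other path by $\dn(u)$. In both cases the paths remain disjoint, and the path from $b$ is lower than $x$ by (H3).

\medskip\noindent\emph{Proof of (b).}
If $\nx{S}{b}$ is higher than $b$, then $\nu_1(b)\le\eta(z)$. Assume it is not. For a $b\to t$ path $P$, consider the least $i\ge b$ such that $\nx{S}{i}$ is higher than $\nx{P}{i}$, if there is one. By (H3) we have $i>b$. Also $i\in S$, since otherwise $i-1$ would qualify as well, using (H3) if $i\in P$. If moreover $i\notin P$, then
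\[
\eta(i)\le\eta(\nx{P}{i})<\eta(\nx{S}{i}).
\]
So $i$ is a fork, the first inequality is strict, and $(i,\nx{S}{i},\nx{P}{i})$ is a switch.

Apply this to $P=T$, where the position $z-1$ qualifies. We obtain a switch $(u,x,v)$ of value at most $\eta(z)$ that is controlled by $b$. If $b$ reaches $u$, Claim~2 finishes the proof.

Otherwise take $P=\dn(b)$. The vertex $\nx{P}{u}$ is not higher than $v$, since otherwise (H3) applied to $T[b,v]$ would make $b$ lower than $\nx{P}{u}$. So the position $u$ qualifies, and $i\le u$. The vertex $i\in S[s,u]$ is not reachable from $b$, so $i\notin P$. Hence $\nu_2(b)\le\eta(z)$.

Statement (c) follows from (a), and from (b) with $z=a$.

\medskip\noindent\emph{Running time.}
We process the vertices $b$ from right to left. For $\nu_1$, keep the heads of the edges passing over $b$ in a search tree ordered by height.

For $\nu_2$, let $b'$ be the successor of $b$ on $\dn(b)$. Then $\nu_2(b)$ is the minimum of $\nu_2(b')$ and the values of switches $(u,x,b')$ with $u>b$. Keep one counter per vertex in a segment tree ordered by height, and set it to $\infty$ when the vertex is processed. Each processed edge $(u,x)$ lowers all counters at heights strictly between $\eta(u)$ and $\eta(x)$ to at most $\eta(x)$. The required minimum is then the counter of $b'$.

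For $\mu$, each edge $(u,x)$ creates two items at $u$, each consisting of a value and a deadline. The first is $(\mu(x),\idom(x))$. The second is $(\eta(x),\ell)$, where $\ell$ is the leftmost in-neighbor of any $v>u$ with $\eta(u)<\eta(v)<\eta(x)$; it is omitted if there is no such $v$. We find $\ell$ by one range-minimum query over the processed vertices. By definition, $\mu(b)$ is the least value of an item created in $\Dom(b)$ whose deadline is left of $b$. We meld heaps of items up the dominator tree and discard expired items when they reach the top. An item that has expired at $b$ has also expired at every dominator of $b$.

Altogether there are $O(m)$ operations, each taking $O(\log n)$ time.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

\begin{definition}[Search]
A \emph{search} is specified by a set of \emph{sources} $a\ne t$ and, for each source, a set of \emph{allowed} vertices of $D$. It runs Dijkstra's algorithm on $G$ with one label $(\gamma,a,\theta)$ per vertex. The label describes a walk of cost $\gamma$ from the source $a$ whose lowest vertex of $D$, with respect to $\eta_a$, has height $\theta$. Labels are compared lexicographically by $(\gamma,a,-\theta)$.

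Initially all vertices are unlabeled, and for each source $a$ we relax the edges of $G$ that leave $a$ and are not in $D$, starting from $(0,a,\eta_a(a))$. An edge of $G$ with head $b$ is relaxed from a label $(\gamma,a,\theta)$ as follows.
\begin{enumerate}[nosep]
\item If $b$ is in $D$, the edge is not in $D$, and $\lambda_a(b)\le\theta$, then the extended walk is \emph{accepted}.
\item If $b$ is outside $D$ or is allowed for $a$, then the extended label is offered to $b$.
\end{enumerate}
\end{definition}

Extending a walk never decreases its label. So a search takes $O(m\log n)$ time, provided we can test in constant time whether a vertex is allowed. Our searches use the following notions.

\paragraph{Mixed children.}
Let $h\ne t$. A child $r$ of $\ipdom(h)$ in the postdominator tree is \emph{mixed for $h$} if $\Post(r)$ contains both an exit of $h$ and the head of an edge passing over $h$.

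\paragraph{The vertex $\delta(\zeta)$.}
For a vertex $\zeta$, let $\delta(\zeta)$ be its rightmost dominator outside $\Post(\zeta)$, if there is one.

\paragraph{Gaps and blocks.}
Fix $a\ne t$. A \emph{gap} is the open interval between two consecutive dominators of $a$. A \emph{block} is a set $\Dom(c)$ such that $c$ reaches $a$ and does not dominate $a$, while $\idom(c)$ does dominate $a$. Each block lies in a gap. Each vertex that reaches $a$ without dominating it lies in exactly one block.

A vertex other than $a$ is \emph{exposed} if it reaches $a$ and has an out-neighbor that does not. A block $\Dom(c)$ is \emph{marked} if it contains an exposed vertex and some edge $(u,v)$ passing over $c$ satisfies $\eta_a^+(t)<\eta_a^+(v)<\eta_a^+(c)$. A vertex is \emph{forbidden for $a$} if, for some marked block in its gap, it reaches an exposed vertex lying in that block or to the left of it.

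\begin{mdframed}
\textbf{Algorithm \textsf{FastNextSP}$(G;s,t)$}
\begin{enumerate}
\item Compute $D$, the dominator and postdominator trees, and $\eta_a,\eta_a^+,\lambda_a$ for all $a\ne t$.
\item Run the following searches.
\begin{description}[nosep]
\item[Type 1.] One search for each $a\ne t$. The only source is $a$. A vertex $v$ is allowed if $\lambda_a(v)=\infty$.
\item[Type 2.] One search for each $h$ with at most three mixed children, and each such child $r$. The sources are all $a>r$ with $\eta_a(r)<\eta_a(h)$. A vertex $v$ is allowed for $a$ if $\eta_a(v)\ge\eta_a(h)$.
\item[Type 3.] One search for each $a\ne t$. The only source is $a$. A vertex is allowed if it reaches $a$ and is not forbidden for $a$.
\item[Type 4.] One search for each $\zeta$ such that $\delta(\zeta)$ exists. The sources are all $a$ such that $\zeta$ is a fork of $\eta_a$. A vertex $v$ is allowed for $a$ if $\eta_a(v)\ge\eta_a(\zeta)$, $v>\delta(\zeta)$, and $\zeta$ does not reach $v$.
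\end{description}
\item If no walk was accepted, report that there is no next-to-shortest path. Otherwise take a cheapest accepted walk, say from $a$ to $b$. Find disjoint paths $s\to a$ and $b\to t$, the second lower than $\lambda_a(b)$. Combine them with the walk by Lemmas~\ref{lem:splice} and~\ref{lem:reduction}, and return the result.
\end{enumerate}
\end{mdframed}

\begin{lemma}[Key Lemma]\label{lem:key}
If a solution exists, then some search accepts a walk of cost $\OPT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (given Lemma~\ref{lem:key})]
Consider an accepted walk from $a$ to $b$. By Lemma~\ref{lem:table}(a), the two paths in Step~3 exist. The walk is a route whose vertices before the last have height at least $\lambda_a(b)$. So it first arrives on the second path at its end, by a jump. Lemma~\ref{lem:splice} gives a solution of no greater cost. Together with the Key Lemma and Lemma~\ref{lem:reduction}, this proves correctness.

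Step~1 takes $O(mn\log n)$ time by Lemma~\ref{lem:table}. Step~2 runs at most $6n$ searches, and each can be prepared in $O(m\log n)$ time. The mixed children of $h$ are found by one scan of the edges. The marked blocks for $a$ are found by one sweep that keeps the heads of passing edges in a search tree. The forbidden vertices are then found by a backward traversal inside each gap, starting from the exposed vertices up to the end of its rightmost marked block. Type~4 needs one forward traversal from $\zeta$. Step~3 solves a single two-paths problem in a DAG, with a prescribed vertex set for the second path. The two-token algorithm~\cite{FHW80} does this in $O(mn)$ time.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Among the solutions of cost $\OPT$, fix one whose first jump starts as far left as possible. Let $Q$ be its subroute from the start $A$ of the first jump to the end $B$ of the last jump. Let $W$ be the set of interior vertices of $Q$. A pair of \emph{rails} $(L,R)$ consists of disjoint paths $L:s\to A$ and $R:B\to t$ that avoid $W$. The fixed solution provides one such pair. We also fix a path $I$ from $s$ to $B$.

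Unless stated otherwise, heights refer to $\eta=\eta_A$. By Lemma~\ref{lem:splice}, no proper connector costs less than $\OPT$.

\begin{definition}[Rival]
A \emph{rival} in a search is a route from a source $a$ to $B$ that satisfies the following conditions. It begins and ends with a jump. Each of its interior vertices is allowed for $a$ or belongs to $W$. Its cost $\gamma$ satisfies $(\gamma,a)<(\OPT,A)$ lexicographically.
\end{definition}

\begin{lemma}\label{lem:rival}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item A rival contains no proper connector.
\item Suppose $\lambda_A(B)\le\eta(v)$ for all $v\in W\cup\{A\}$. Consider a search in which $A$ is a source, all of $W$ is allowed for $A$, and there is no rival. Then this search accepts a walk of cost $\OPT$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A proper connector would give a solution of cost at most $\gamma\le\OPT$. Equality must hold, so the solution keeps every jump of the rival. Its first jump then starts at $a<A$, contrary to the choice of $Q$.

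(b) View $Q$ as a walk in $G$. We claim that each interior vertex of this walk receives a final label with source $A$, with the cost of the corresponding prefix, and with $\theta\ge\lambda_A(B)$. By induction, its predecessor offers it such a label. A label with smaller $(\gamma,a)$, continued by the rest of $Q$, would give a rival. A label that wins only in the third coordinate still satisfies the claim. So relaxing the last edge of $Q$ accepts a walk of cost $\OPT$.
\end{proof}

If $W=\emptyset$, the Type~1 search for $A$ succeeds. Indeed, $\lambda_A$ is finite on $R$ by Lemma~\ref{lem:table}(c), so a rival would first arrive on $R$ by its last jump. From now on we assume $W\ne\emptyset$.

\subsection{Rails and Barriers}

\begin{lemma}[\cite{Li26}]\label{lem:trap}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item An $s\to A$ path that avoids $W$ meets every path from $W$ to $t$.
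\item A $B\to t$ path that avoids $W$ meets every path from $s$ to $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the paths in (a) are disjoint, the second starting at $v\in W$. Then $Q[A,v]$ last leaves the first path by a jump, and it costs less than $\OPT$. This is a contradiction. Statement (b) is symmetric.
\end{proof}

Consequently, for any rails, a path from $W$ to $t$ meets $L\cup R$ first in $L$, and a path from $s$ to $W$ meets $L\cup R$ last in $R$. So each $v\in W$ reaches $A$. It is also reached from $B$ by a path $I_v$ that follows $R$ and then stays off the rails. In particular $B<v<A$. Finally, any $s\to A$ path disjoint from $R$ avoids $W$, and so forms a pair of rails with $R$.

Let $z_0$ be the first vertex of $L$ that is reachable from $W$. \emph{We choose the rails so that $z_0$ is as far left as possible.} Let $z$ be the root of the class of $z_0$. By (H1), $z$ lies on $L$.

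Let $\alpha$ be the first vertex of $W$ along $Q$ that reaches $z_0$. Then $Q$ enters $\alpha$ by a jump. Fix a path $J_0$ from $\alpha$ to $z_0$. It meets the rails only at $z_0$. Put $J=J_0\circ L[z_0,z]$.

\begin{definition}[Barrier]
A \emph{barrier} is an $\alpha\to t$ path such that each of its vertices in $W$ reaches $z_0$ or is reachable from $z_0$. In particular, every $\alpha\to t$ path through $z_0$ is a barrier.
\end{definition}

\begin{lemma}\label{lem:barrier}
No vertex of $W$ that precedes $\alpha$ on $Q$ is reachable from $z_0$. Every $s\to A$ path meets every barrier.
\end{lemma}
\begin{proof}
Suppose $v\in W$ precedes $\alpha$ and is reachable from $z_0$. A $z_0\to v$ path $M$ has its last rail vertex $g$ on $R$. The paths
\[
S=I\circ R[B,g]\circ M[g,v]\qquad\text{and}\qquad T=J_0\circ L[z_0,A]\circ(A\to t)
\]
are disjoint, because $I$ is left of $\alpha$, and $M[g,v]$ lies strictly between $z_0$ and $A$ and avoids $L$. The route $Q[v,\alpha]$ first arrives on $T$ at $\alpha$, by a jump. This is a contradiction.

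So a barrier that avoids $A$ meets $Q[A,\alpha]$ only at $\alpha$. If it were disjoint from an $s\to A$ path, then $Q[A,\alpha]$ would contain a proper connector.
\end{proof}

\begin{lemma}[Normal form]\label{lem:normal}
If $z\ne A$, we can choose the rails, keeping $L[s,z]$, so that the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $R$ is lower than $z$, and it follows $\dn(\nx{R}{z})$ from $\nx{R}{z}$ on.
\item No vertex of $W$ is lower than $z$.
\item $L[z,A]=\up(z)$, and no vertex of $L[s,z]$ is higher than $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y=\nx{R}{z}$. It is not in the class of $z$, since it is right of the root. If $y$ were higher than $z$, then $I\circ R[B,y]\circ\up(y)$ would avoid the barrier $J\circ\dn(z)$. So $y$ is lower than $z$, and by (H3) so is all of $R[B,y]$.

Next we prove (b). Suppose $v$ is the first vertex of $W$ along $Q$ that is lower than $z$. Let $v_0$ be the end of the last jump of $Q[A,v]$. The route $Q[A,v_0]$ first arrives on $T=Q[v_0,v]\circ\dn(v)$ by a jump. So every $s\to A$ path meets $T$.

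Let $g$ be the first rail vertex of $\dn(v)$. It lies on $L$, is reachable from $W$, and is lower than $z$. Hence $g>z$. Let $g'$ be the last vertex of $\up(z)$ on $L[z,g)$. The path $L[s,g']$ avoids $T$, so $\up(g')$ meets $T$. It can do so only in $Q[v_0,v)\subseteq W$. By Lemma~\ref{lem:trap}(b), $\up(g')$ therefore contains a vertex $g''\in R$ with $g'<g''<v<g$. But then $I\circ R[B,g'']\circ\up(g'')$ avoids the barrier $J_0\circ L[z_0,g]\circ\dn(g)$. This proves (b).

Now replace $R$ by $R[B,y]\circ\dn(y)$, which avoids $W$ by (b). Replace $L$ by $L[s,z]\circ\up(z)$, which is disjoint from the new $R$. Finally, suppose $v\in L[s,z]$ is higher than $z$, so that $v<z_0$. Then $L[s,v]\circ\up(v)$ forms a pair of rails with $R$. It meets the barrier $J\circ\dn(z)$ at a vertex higher than $z$. This vertex is reachable from $W$ and is left of $z_0$, contradicting the choice of $z_0$.
\end{proof}

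We use these rails from now on. By Lemma~\ref{lem:table}(b), we have $\lambda_A(B)\le\eta(z)\le\eta(v)$ for all $v\in W$. This also holds if $z=A$, since then $W\subseteq\Post(A)$ by Lemma~\ref{lem:trap}(a). So the first hypothesis of Lemma~\ref{lem:rival}(b) holds. It remains to find a search that has $A$ as a source, allows $W$, and has no rival.

Suppose that $W\subseteq\Post(z)$. If an $s\to A$ path is disjoint from a path from $W$ to $t$, then it avoids $z$ and hence avoids $W$. This contradicts Lemma~\ref{lem:trap}(a). So $\lambda_A=\infty$ on $W$, and the Type~1 search for $A$ succeeds as before.

\emph{We assume from now on that $W\not\subseteq\Post(z)$.} In particular, $z$ is a fork.

\begin{lemma}\label{lem:x}
We have $\alpha\notin\Post(z)$. The last vertex $x$ of $J$ outside $\Post(z)$ is higher than $z$.
\end{lemma}
\begin{proof}
Suppose $\alpha\in\Post(z)$, and let $v$ be the first vertex of $W\setminus\Post(z)$ along $Q$. It is higher than $z$. The path $(s\to v)\circ\up(v)$ meets the barrier $J\circ\dn(z)$, which lies in $\Post(z)\cup\dn(z)$. So $z$ reaches $v$. By Lemma~\ref{lem:barrier}, $v$ comes after $\alpha$ on $Q$. Its predecessor $u$ on $Q$ is therefore in $\Post(z)\setminus\{z\}$. The step from $u$ to $v$ must be a jump, and $u<z<v$. So this step is a proper connector for $(s\to u)$ and $(v\to t)$, a contradiction.

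If $x$ were lower than $z$, then $J[\alpha,x]\circ\dn(x)$ would avoid $L$, contrary to Lemma~\ref{lem:trap}(a).
\end{proof}

Put $K=\up(x)$. This path is higher than $z$, so it avoids $R$, $L[s,z]$, and $\dn(z)$.

\begin{lemma}\label{lem:merge}
If $u\in R$ is reachable from $z_0$ and reaches $A$, then the root of its class lies on both $R$ and $\dn(z)$.
\end{lemma}
\begin{proof}
Since $u$ is lower than $z$, it is reachable from $z$. Let $u'$ be the first vertex of $\dn(z)$ that is not left of $u$. If $\eta(u)<\eta(u')$, then (H3) applied to a $z\to u$ path makes $z$ lower than $u'$. If $\eta(u')<\eta(u)$, then (H3) applied to $\dn(z)[z,u']$ makes $z$ lower than $u$. Both are false. So $u$ and $u'$ lie in the same class, and (H1) applies.
\end{proof}

\begin{lemma}[Crossing]\label{lem:cross}
Let $g$ be reachable from $z_0$, and let $(u,v)$ be an edge passing over $g$. Suppose that no vertex reachable from $z_0$ dominates both $g$ and $u$. Suppose also that there are disjoint paths $U_g:g\to A$ and $v\to t$, and disjoint paths $U_v:v\to A$ and $g\to t$. Then $R$ meets some path of the form $(z_0\to g)\circ U_g$ or $(z_0\to u)\circ(u,v)\circ U_v$.
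\end{lemma}
\begin{proof}
A vertex lying on all paths from $\{s,z_0\}$ to $\{g,u\}$ would be reachable from $z_0$ and would dominate $g$ and $u$. So by Menger's theorem there are disjoint paths $P$ from $s$ and $P'$ from $z_0$ that end at $g$ and $u$, in some order. By hypothesis, they can be extended disjointly to $\{A,t\}$ in either pairing.

If $P$ avoids $J_0$, extend $P$ to $A$ and $J_0\circ P'$ to $t$. This contradicts Lemma~\ref{lem:barrier}. So $P$ meets $J_0$ at some vertex $g'<z_0$. Extend $L[s,z_0]\circ P'$ to $A$, and extend the path that follows $J_0$ to $g'$ and then $P$ to $t$. These two paths are disjoint, because $L[s,z_0)$ is not reachable from $W$. By Lemma~\ref{lem:trap}(a) the first path meets $W$. By Lemma~\ref{lem:trap}(b) it therefore meets $R$, and it does so after $z_0$.
\end{proof}

\subsection{The Descending Path Joins the Second Rail}

In this subsection we assume that $\dn(z)$ and $R$ share a vertex that reaches $A$. We show that a Type~2 search succeeds.

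Let $r$ be the root of the class of the first shared vertex. It is a fork, and $\dn(z)$ and $R$ coincide from that first shared vertex on. Let $z_*$ be the last vertex of $\dn(z)$ before $\Post(r)$. It is also a fork.

The vertex $y_*=\nx{R}{z_*}$ lies in $\Post(r)$. Otherwise it would be higher than $r$, and (H3) applied to $\dn(z)$ would make $z$ lower than $y_*$.

Let $h$ be the leftmost fork on $\dn(z)$ that dominates $z_*$. The path $I\circ R$ avoids $h$, so it avoids $\Dom(h)$. Hence $r,A\notin\Dom(h)$, and the edge of $R$ into $y_*$ passes over $h$. The path $\dn(h)$ leaves $\Dom(h)$ at an exit $e\in\Post(r)$.

\begin{lemma}\label{lem:three}
The vertex $r$ is a mixed child for $h$, and $h$ has at most three mixed children.
\end{lemma}
\begin{proof}
Let $q=\ipdom(r)$. Since $r$ is a root, (H1) gives $q>A$. We first show that $q=\ipdom(h)$. For any $h\to t$ path $P$, the barrier $J\circ\dn(z)[z,h]\circ P$ meets $I\circ R[B,r]\circ\up(r)$. So $P$ meets $R[y_*,r]\circ\up(r)$, and $q$ postdominates every vertex of that path. Hence $q$ postdominates $h$. Conversely, $\ipdom(h)>A>r$ because $h$ is a root. Since $h$ reaches $r$, it follows that $\ipdom(h)$ postdominates $r$. So $q=\ipdom(h)$, and $e$ and $y_*$ show that $r$ is mixed.

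No exit of $h$ is lower than $e$, since otherwise (H3) would make $h$ lower than $e$. In particular, every exit reaches $A$. Let $f$ be a highest exit. We claim that no edge $(u,v)$ passing over $h$ has $\eta(e)<\eta(v)<\eta(f)$.

Suppose there is such an edge. We check the hypotheses of Lemma~\ref{lem:cross} with $g=h$. Let $c$ be a common dominator of $h$ and $u$ that is reachable from $z_0$. It lies on $L[z_0,z]\circ\dn(z)[z,h]$. The root of its class is then a fork of $\dn(z)[z,h]$ that dominates $z_*$, so this root is $h$. But the path $(c\to u)\circ(u,v)$ bypasses $h$, a contradiction.

The two required pairs of disjoint paths are $(h\to f)\circ\up(f)$ with $\dn(v)$, and $\up(v)$ with $\dn(h)$. Here we choose $(h\to f)$ inside $\Dom(h)\cup\{f\}$. Both paths to $A$ avoid $R$, because $R$ is no higher than $r$ to the right of $h$. Every path from $z_0$ to $h$ or $u$ avoids $R$ too. Indeed, by Lemma~\ref{lem:merge} it could meet $R$ only in $\Post(r)$, and then $h$ or $v$ would lie in $\Post(r)$. This contradicts Lemma~\ref{lem:cross} and proves the claim.

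Now let $c$ be a mixed child. If $c\le A$, then $\Post(c)$ lies in one class. By the claim, this is the class of $e$ or of $f$. Two children cannot share one of these classes, since its root would postdominate both and be left of $q$. If $c>A$, then $c$ postdominates an exit that reaches $A$, so $c$ postdominates $A$. At most one child does so.
\end{proof}

So the algorithm runs the Type~2 search for $(h,r)$. The vertex $A$ is a source, and $W$ is allowed because $\eta(h)\le\eta(z)$.

\begin{lemma}\label{lem:type2}
This search has no rival.
\end{lemma}
\begin{proof}
Suppose there is a rival with source $a$. Write $\eta',\up',\dn'$ for the heights and paths defined by $a$. Put $F=\dn'(r)$ and
\[
S=L[s,z]\circ\dn(z)[z,h]\circ\up'(h),\qquad T=R[B,r]\circ F.
\]
Since $r<a$, we have $\eta'(y_*)=\eta'(r)<\eta'(h)$. By (H3), all of $T$ is lower than $h$ in $\eta'$. So $S$ and $T$ are disjoint, and no vertex of $T$ is allowed for $a$.

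The rival contains a connector for $(S,T)$, and this connector is not proper. It therefore ends in $W\cap F$ rather than at $B$, and its vertices contain a path between its ends. Prepending a prefix of $S$ and stopping at the first vertex of $W$, we obtain:
\begin{quote}
$F$ meets $W$, and there is a path $N$ from $s$ to $W$ whose vertices other than the last avoid $W\cup T$.
\end{quote}
The rest of the proof shows that this is impossible.

Since $F$ meets $W$, the vertex $z$ reaches $W$. Let $\beta$ be the last vertex of $W$ along $Q$ that is reachable from $z$. Then $Q$ leaves $\beta$ by a jump, and $Q[\beta,B]$ costs less than $\OPT$. Hence:
\begin{quote}
$(*)$ If all vertices of an $s\to\beta$ path that lie in $W\cup\{B\}$ are reachable from $z$, then this path meets every $B\to t$ path.
\end{quote}

\emph{Step 1: $Q[\alpha,\beta]$ has no jump.}
Take a $z\to\beta$ path, and let $M$ be its suffix from its last rail vertex $g\in R$. By Lemma~\ref{lem:merge} and (H1) we have $g\ge r$, so $g\in\dn(z)$. By $(*)$, the paths
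\[
L[s,z]\circ\dn(z)[z,g]\circ M\qquad\text{and}\qquad I_\alpha\circ J[\alpha,x]\circ K\circ(A\to t)
\]
meet. The path $I_\alpha\circ J[\alpha,x]$ is left of $z$ and avoids $L$. So the only possibility is that $K$ meets $M$. This gives an $\alpha\to\beta$ path that avoids $R$. Substituting it for $Q[\alpha,\beta]$ yields a route from $A$ that first arrives on $R$ by a jump. This route cannot be cheaper than $Q$, so $Q[\alpha,\beta]$ has no jump. By Lemma~\ref{lem:barrier}, every vertex of $W$ reachable from $z$ lies on the path $Q[\alpha,\beta]$.

\emph{Step 2: $N$ cannot exist.}
Let $v$ be the first vertex of $F$ in $W$, and let $y_1$ be the last vertex of $F[r,v]$ on $R$. The path $R[B,r]\circ F[r,y_1]\circ R[y_1,t]$ avoids $W$. By Lemma~\ref{lem:trap}(b), $N$ meets it, necessarily at a vertex $y_2\in R$ right of $y_1$. By Step~1, $y_2$ reaches $\beta$. Put $J_*=J\circ\dn(z)[z,z_*]$.

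Suppose $N[s,y_2]$ meets $J_*$ at a vertex $g$. Then the barrier $J_*[\alpha,g]\circ N[g,y_2]\circ R[y_2,t]$ is disjoint from
\[
I\circ R[B,r]\circ F[r,v]\circ Q[v,\beta]\circ\up(\beta).
\]
Indeed, $J_*$ avoids $R$ and is left of $r$. The path $N[g,y_2]$ avoids $W\cup T$ and is left of $\beta$. The path $R[y_2,t]$ avoids $F[r,v]$ and is lower than $z$. This contradicts Lemma~\ref{lem:barrier}.

So $N[s,y_2]$ avoids $J_*$. Let $y_3$ be its first vertex on $R$; then $y_3>r$. The path $N[s,y_3)$ avoids $r$, and hence avoids $\Post(r)$. It therefore avoids the barrier $J\circ\dn(z)$. By Lemma~\ref{lem:barrier} it then avoids $L[z,A]$, and by Lemma~\ref{lem:trap}(b) it avoids $I_\alpha$. Since $y_3$ reaches $\beta$, we can extend $N[s,y_3]$ to $\beta$ by following $R$ and then staying off the rails. The result is disjoint from $I_\alpha\circ J\circ L[z,A]\circ(A\to t)$. This contradicts $(*)$.
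\end{proof}

\subsection{The Descending Path Avoids the Second Rail}

We now assume that $\dn(z)$ and $R$ share no vertex that reaches $A$. Let $p$ be the last vertex of $R$ that reaches $A$; it is exposed. By Lemmas~\ref{lem:merge} and~\ref{lem:trap},
\begin{equation}\label{eq:sep}
\text{$W$ does not reach $R[B,p]$, and $z_0$ does not reach $W$.}
\end{equation}
Gaps and blocks are taken with respect to $A$. The dominators of $A$ lie on $L$, and the paths $R[B,p]$ and $I_v$ for $v\in W$ avoid $L$ and extend to $s\to A$ paths. So $W\cup R[B,p]$ lies in a single gap.

\begin{lemma}\label{lem:notforbidden}
No vertex of $W$ is forbidden for $A$.
\end{lemma}
\begin{proof}
Suppose $\Dom(c)$ is a marked block in the gap of $W$, with passing edge $(u,v)$. Suppose $W$ reaches an exposed vertex $g$ in or left of this block. Let $X$ be a $g\to t$ path on which only $g$ reaches $A$. Lemma~\ref{lem:trap}(a) shows that $z_0$ reaches $g$. So $T=J_0\circ(z_0\to g)\circ X$ is a barrier.

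An $s\to A$ path through $(u,v)$ meets $T$, and it must do so left of $c$. So $\alpha<c$. If $g\in\Dom(c)$, then $T$ contains $c$. If $g<c$, then an $s\to A$ path through $c$ meets $T$ before $c$. In both cases $\alpha$ reaches $c$.

Now go from $\alpha$ through $c$ to an exposed vertex of the block, and continue to $t$ through vertices that do not reach $A$. This path meets $L$, either before $c$ or in $\Dom(c)$. In the latter case $c\in L$. In both cases $z_0$ reaches $c$.

The common dominators of $c$ and $u$ are left of the gap, so they are not reachable from $z_0$. The paths $\up^+(c)$ and $\dn^+(v)$ are disjoint. So are $\up^+(v)$ and the $c\to t$ path just described. By Lemma~\ref{lem:cross}, $z_0$ reaches $R[B,p]$. This contradicts~\eqref{eq:sep}.
\end{proof}

Let $\Dom(c)$ be the block containing $p$. We distinguish whether $c$ reaches the vertex $x$ of Lemma~\ref{lem:x}.

\begin{lemma}\label{lem:type3}
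If $c$ reaches $x$, then the Type~3 search for $A$ has no rival.
\end{lemma}
\begin{proof}
It suffices to show that $\Dom(c)$ is marked. Then $R[B,p]$ is forbidden, no vertex of $R$ is allowed, and a rival would first arrive on $R$ by its last jump.

Let $\kappa=\nx{K}{z}$. If $\eta^+(\kappa)<\eta^+(z)$, then $J[\alpha,x]\circ K[x,\kappa]\circ\dn^+(\kappa)$ is disjoint from $L[s,z]\circ\up^+(z)$. The latter path avoids $W$ by~\eqref{eq:sep}, so this contradicts Lemma~\ref{lem:trap}(a). Hence $\eta^+(\kappa)>\eta^+(z)$. Applying (H3) for $\eta^+$ to $(c\to x)\circ K[x,\kappa]$ gives $\eta^+(c)>\eta^+(z)$.

There is an $s\to A$ path $S$ that avoids $\Dom(c)\cup R$. If $c\notin L$, take $S=L$. If $c\in L$, then $c$ dominates $p$ without lying on $R$, so it dominates all of $R[B,p]$. In that case any $s\to A$ path avoiding $c$ will do.

Let $v=\nx{S}{c}$, and suppose $\eta^+(v)\ge\eta^+(c)$. Since $v>p$, the path $S'=S[s,v]\circ\up^+(v)$ avoids $R$. So $(S',R)$ is a pair of rails. The path $S'$ meets the barrier $J\circ\dn^+(z)$. By the choice of $z_0$, it does so at a vertex $g\ge z_0$, and thus $\eta^+(g)\le\eta^+(z)$. Therefore $g$ precedes $v$ on $S'$, which gives $g<c<z$ and $g\in\Post(z)$. But then $S'$ stays in $\Post(z)$ until $z$, and so $v\in\Post(z)$. This contradicts $\eta^+(v)>\eta^+(z)$.

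Hence $\eta^+(v)<\eta^+(c)$, and the edge of $S$ into $v$ shows that the block is marked.
\end{proof}

\begin{lemma}\label{lem:type4}
If $c$ does not reach $x$, then some Type~4 search has $A$ as a source, allows $W$, and has no rival.
\end{lemma}
\begin{proof}
Let $d=\idom(c)$, which dominates $A$. It is the last common dominator of $x$ and $p$. By Menger's theorem, there are paths $P_1:d\to x$ and $P_2:d\to p$ that share only $d$. By~\eqref{eq:sep}, $P_2$ avoids everything reachable from $W$.

\emph{The choice of $\zeta$.}
Let $X=J\circ\dn(z)$. The path $I\circ R[B,p]$ avoids this barrier, so any $p\to A$ path meets it. Follow such a path to its first vertex on $X$. This vertex comes after $x$ on $X$, since $p$ does not reach $x$. Continue along $X$ to the root $\zeta$ of its class, and call the resulting $p\to\zeta$ path $\Pi$. The vertex $\zeta$ is a fork on $\dn(z)$.

The path $\Pi$ avoids $P_1$, because $p$ does not reach $x$. It also avoids $K$, since otherwise following $I\circ R[B,p]\circ\Pi$ and then $K$ would give an $s\to A$ path avoiding $X$. Put $Z=L[s,z]\circ\dn(z)[z,\zeta]$.

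The vertex $d$ dominates $\zeta$, and $P_2\circ R[p,t]$ avoids $\zeta$. So $\delta(\zeta)$ exists and $\delta(\zeta)\ge d$. The vertex $\delta(\zeta)$ lies on each of the paths
\[
I\circ R[B,p]\circ\Pi,\qquad Z,\qquad I\circ I_\alpha\circ X[\alpha,\zeta].
\]
The first meets $X$ only in $\Post(\zeta)$, so $\delta(\zeta)\notin X$. The second then shows that $\delta(\zeta)\in L$, and the third that $\delta(\zeta)\in I$. Hence $\delta(\zeta)<B$. Together with~\eqref{eq:sep} and Lemma~\ref{lem:normal}(b), this shows that $W$ is allowed for the source $A$ in the Type~4 search for $\zeta$.

Suppose this search has a rival with source $a$. Write $\eta',\up',\dn'$ for the heights and paths defined by $a$. Let $y=\nx{R}{\zeta}$ and $\kappa=\nx{K}{\zeta}$. Since $y>\zeta>p$, the vertex $y$ does not reach $A$. Neither $y$ nor $\kappa$ has height $\eta'(\zeta)$, so there are three cases.

\emph{Case 1: $\eta'(y)<\eta'(\zeta)$.}
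The path $T=R[B,y]\circ\dn'(y)$ is lower than $\zeta$ in $\eta'$, by (H3). It avoids $W$ and is disjoint from $Z\circ\up'(\zeta)$. The rival first arrives on $T$ by its last jump, a contradiction.

\emph{Case 2: $\eta'(\kappa)<\eta'(\zeta)$.}
The path $T=I_\alpha\circ J[\alpha,x]\circ K[x,\kappa]\circ\dn'(\kappa)$ is lower than $\zeta$ in $\eta'$, and it is disjoint from $S=Z\circ\up'(\zeta)$. The rival contains a connector for $(S,T)$, which is not proper. So there is a path $M$ from a vertex $u\in S$ of the rival to a vertex $v\in W\cap T$. By~\eqref{eq:sep}, $u\in L[s,z_0)$. Thus $u$ is an interior vertex of the rival outside $W$, and $\eta'(u)\ge\eta'(\zeta)$.

By (H3), no vertex of $M$ left of $\zeta$ is lower than $\zeta$ in $\eta'$. Hence $M$ avoids $J[\alpha,x]$, and $v>\zeta\ge z$. Since $z$ does not reach $v$, the path $M$ also avoids $\Post(z)$ and $\dn(z)$. The path $\up(v)$ is right of $z$ and higher than $z$. So $L[s,u]\circ M\circ\up(v)$ avoids the barrier $X$, a contradiction.

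\emph{Case 3: both $y$ and $\kappa$ are higher than $\zeta$ in $\eta'$.}
Consider the two $s\to a$ paths
\[
S_1=(s\to d)\circ P_1\circ K[x,\kappa]\circ\up'(\kappa),\qquad
S_2=(s\to d)\circ P_2\circ R[p,y]\circ\up'(y).
\]
Both avoid $\dn'(\zeta)$. Let $f$ be the first vertex of the rival that reaches $\zeta$; it exists because $B$ reaches $\zeta$. The rival enters $f$ by a jump, and $f>\delta(\zeta)\ge d$.

We claim that some $f\to\zeta$ path avoids $S_1$ or $S_2$. Start with any $f\to\zeta$ path. If it avoids $P_2$, then it avoids $S_2$. Otherwise consider its first vertex on $P_1\cup P_2\cup K$. This vertex is not on $K$, since $K$ does not reach $P_2$. If it is on $P_1$, continue along $P_1$ and $X[x,\zeta]$, which avoids $S_2$. If it is on $P_2$, continue along $P_2$ and $\Pi$, which avoids $S_1$. This proves the claim.

Extend the resulting path by $\dn'(\zeta)$ to obtain $T$. The vertices of the rival before $f$ do not reach $\zeta$. They are not on $\dn'(\zeta)$ either, because $a$ is higher than $\zeta$ and the interior vertices are not reachable from $\zeta$. So the rival first arrives on $T$ at $f$, by a jump. This is a contradiction.
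\end{proof}

\subsection{Final Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We have shown that $\lambda_A(B)\le\eta(v)$ for all $v\in W\cup\{A\}$. By Lemma~\ref{lem:rival}(b), it suffices to name a search that has $A$ as a source, allows $W$, and has no rival.

If $W=\emptyset$ or $W\subseteq\Post(z)$, take the Type~1 search for $A$. Otherwise, if $\dn(z)$ and $R$ share a vertex that reaches $A$, take the Type~2 search of Lemmas~\ref{lem:three} and~\ref{lem:type2}. In the remaining case, take the Type~3 search for $A$ if $c$ reaches $x$ (Lemmas~\ref{lem:notforbidden} and~\ref{lem:type3}), and the Type~4 search of Lemma~\ref{lem:type4} if it does not.
\end{proof}

\end{document}
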